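\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\CR}{\mathcal C}
\newcommand{\ER}{\mathcal E}
\newcommand{\FR}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rd}{\mathrm d}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf Uniqueness and convexity of positive solutions of the anisotropic Lane-Emden equation in planar convex domains}
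\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the anisotropic Lane-Emden equation
$$-\dv\big(H(\nabla u)\nabla H(\nabla u)\big)=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega,$$
where $H$ is a smooth uniformly convex norm on $\R^2$, not necessarily even. We prove that for every bounded convex domain $\Omega\subset\R^2$ and every $p>1$ there is exactly one solution. It is a ground state, and $u^{-(p-1)/2}$ is strictly convex. No regularity or symmetry of $\Omega$ is assumed. As an application, we obtain a Brunn-Minkowski inequality for the anisotropic Sobolev constant, together with its equality case.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{equ1}
\begin{cases}
-\dv\big(\nabla\Phi(\nabla u)\big)=u^p,\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\pa\Omega,
\end{cases}
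\end{equation}
where $\Omega\subset\R^2$ is a bounded convex domain, $p>1$ and $\Phi=\frac12H^2$. We always assume that
\begin{equation}\label{assume}
\Phi\in C^\infty(\R^2\setminus\{0\}),\qquad \Phi(t\xi)=t^2\Phi(\xi)\ \ (t\ge0),\qquad D^2\Phi(\xi)>0\ \ (\xi\ne0).
\end{equation}
The operator in \eqref{equ1} is the Finsler Laplacian. Solutions are understood weakly, in $H^1_0(\Omega)$.

Our first motivation is the Euclidean case $\Phi(\xi)=\frac12|\xi|^2$. Dancer \cite{Da} conjectured that the solution is then unique in convex domains, and proved this for planar domains with two axes of symmetry; see also \cite{DGP}. Lin \cite{Lin} proved that in a planar convex domain the ground state $u$ is unique and $u^{-(p-1)/2}$ is convex; see also \cite{BF}. Uniqueness of all solutions for large $p$ was obtained in \cite{DGIP,GILY}. Very recently the planar conjecture was proved by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} for smooth domains, and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} for arbitrary convex domains.

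Our second motivation is the anisotropic theory itself. Uniqueness, concavity and Brunn-Minkowski inequalities for the Finsler Laplacian have been studied for the torsion problem, the first eigenfunction and sublinear reactions; see \cite{BFK,WX,MRS}. Those arguments rely on comparison principles or on a hidden convexity of the energy, and both are lost when $p>1$. Unless $\Phi$ is a quadratic form, the equation is genuinely quasilinear, its coefficients are discontinuous at critical points, and moving planes are not available. As far as we know, for a general $\Phi$ and a general $p>1$, neither uniqueness nor power concavity was known, even for ground states. We prove both for all solutions.

\subsection{Uniqueness and convexity}

For a bounded convex domain $K$, set
$$S(K)=\min\Big\{I(\vp):\ \vp\in H^1_0(K),\ \int\vp_+^{p+1}\rd x=1\Big\},\qquad I(\vp)=2\int\Phi(\nabla\vp)\,\rd x .$$
If $\vp$ is a minimizer, then $S(K)^{1/(p-1)}\vp$ solves \eqref{equ1} in $K$. Such a solution is called a \emph{ground state}.

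\begin{theorem}\label{thm1}
Assume \eqref{assume}, let $p>1$, and let $\Omega\subset\R^2$ be a bounded convex domain. Then \eqref{equ1} has exactly one solution $u$. It is a ground state and has exactly one critical point. The function $u^{-(p-1)/2}$ is strictly convex, and its Hessian is positive definite away from that point.
\end{theorem}

\subsection{The Minkowski problem}

Put $\ga=\frac2{p-1}$. The energy of a ground state of $K$ is
$$\ER(K)=\frac{p-1}{2(p+1)}S(K)^{\frac{p+1}{p-1}},\qquad\text{and}\qquad \ER(\lambda K)=\lambda^{-2\ga}\ER(K).$$
A finite positive measure $\mu$ on $\Sp$ is called \emph{admissible} if $\int n\,\rd\mu(n)=0$ and $\mu$ is not concentrated on a pair of antipodal points. Let $h_K$ be the support function of $K$, and consider
\begin{equation}\label{mink}
\FR_\mu(K)=\ER(K)+\int_{\Sp}h_K\,\rd\mu .
\end{equation}

\begin{theorem}\label{thm2}
For every admissible $\mu$, the functional $\FR_\mu$ has a minimizer among bounded convex domains, unique up to translation. Conversely, every bounded convex domain minimizes $\FR_\mu$ for some admissible $\mu$.
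\end{theorem}

\begin{corollary}\label{cor1}
For bounded convex domains $K_0,K_1\subset\R^2$,
$$S(K_0+K_1)^{-\frac{p+1}4}\ge S(K_0)^{-\frac{p+1}4}+S(K_1)^{-\frac{p+1}4},$$
with equality if and only if $K_0$ and $K_1$ are homothetic.
\end{corollary}

We follow the main idea of \cite{BCDT,CLPZZ}: a solution is compared with a ground state that has the same boundary flux, by means of the Hessian comparison of G\'alvez and Mira \cite{GM,Mi}. The boundary identity, the area argument in Lemma \ref{collar} and the approximation in Proposition \ref{prop-all} are adapted from \cite{BCDT}. The anisotropic problem presents three further difficulties.

First, the comparison needs a power concave ground state. In \cite{BCDT,CLPZZ} this is supplied by Lin's theorem, which has no anisotropic version. We obtain it by deforming the norm, using the comparison itself to keep the deformation going.

Second, the comparison is singular at the critical points of the solution, which are not known to be isolated. We treat the whole critical set at once, by applying Sto\"ilow's theorem to a map that is the identity on this set.

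Third, the uniqueness of ground states is not available either. We derive it from a penalized form of \eqref{mink}.

The method is two-dimensional. It says nothing about Dancer's conjecture in higher dimensions, and we do not treat degenerate operators such as the anisotropic $r$-Laplacian with $r\neq2$.

The rest of the paper has four sections. Section 2 collects regularity facts and studies power concave solutions. Section 3 proves the rigidity result. Section 4 constructs power concave ground states with prescribed flux. Section 5 treats arbitrary convex domains and proves the main results.

We use the following notation.
\begin{itemize}
\item $a=\nabla\Phi$ and $A=D^2\Phi$. The field $a$ is Lipschitz and strongly monotone, and $a(\xi)=A(\xi)\xi$.
\item $n=(\cos\theta,\sin\theta)$ and $\tau=(-\sin\theta,\cos\theta)$. A prime denotes $\rd/\rd\theta$. The outer normal is $\nu$ and the curvature is $\kappa$.
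\item $\wind(g,\Gamma)$ is the winding number about $0$ of a map $g$ along a counterclockwise Jordan curve $\Gamma$. We identify $\R^2$ with $\mathbb C$.
\item Functions in $H^1_0$ are extended by zero. The letters $c,C$ denote positive constants.
\end{itemize}

\section{Preliminary}

\subsection{Regularity and the flux measure}

For a solution $u$ we write $\CR=\{\nabla u=0\}$ for its critical set.

\begin{lemma}\label{reg}
Let $u$ solve \eqref{equ1} in a bounded convex domain $\Omega$. For some $\alpha\in(0,\min\{1,p-1\})$ the following hold.
\begin{itemize}
\item[(a)] $u$ is Lipschitz in $\ov\Omega$, belongs to $C^{1,\alpha}_{loc}\cap H^2_{loc}$, and is smooth off $\CR$. The set $\CR$ has measure zero. The Lipschitz and local $C^{1,\alpha}$ bounds depend only on $p$, the ellipticity constants, $\diam\Omega$ and $\|\nabla u\|_{L^2}$.
\item[(b)] If $\pa\Omega\in C^{1,1}$, then $u\in C^{1,\alpha}(\ov\Omega)$ and $Q:=-\pa_\nu u>0$. If $\pa\Omega\in C^{k,\alpha}$ with $k=2$ or $3$, then $u$ is $C^{k,\alpha}$ up to the boundary near $\pa\Omega$.
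\item[(c)] Almost every $t>0$ is a regular value of $u$.
\end{itemize}
The statements near $\pa\Omega$ also hold for bounded positive functions that vanish on $\pa\Omega$ and solve the equation only outside a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
The equation reads $\dv(A(\nabla u)\nabla u)=-u^p$. Hence the linear theory \cite[Chapter 8]{GT} gives boundedness, continuity and the strong maximum principle. Difference quotients give $u\in H^2_{loc}$ and
\begin{equation}\label{lin}
\dv\big(A(\nabla u)\nabla\pa_ku\big)+pu^{p-1}\pa_ku=0 ,
\end{equation}
so $u\in C^{1,\alpha}_{loc}$. Since $\dv a(\nabla u)=0$ a.e.\ on $\CR$, this set is null. Off $\CR$, Schauder theory applies to
\begin{equation}\label{nondiv}
\tr\big(A(\nabla u)D^2u\big)=-u^p .
\end{equation}
Let $t$ be the distance to a supporting line and $d=\diam\Omega$. Then $C(2dt-t^2)$ is an upper barrier, so $u\le C\operatorname{dist}(\cdot,\pa\Omega)$. The scaled interior estimate now bounds $\nabla u$. This proves (a).

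Part (b) follows from Lieberman's boundary estimate \cite{Lie}, Hopf's lemma for \eqref{nondiv}, and Schauder theory. Part (c) is the Morse-Sard theorem for $W^{2,1}$ functions in the plane \cite{BKK}.
\end{proof}

We call $(\Omega,u)$ \emph{regular at the boundary} if $\pa\Omega$ is $C^3$ with $\kappa>0$, and near $\pa\Omega$ the function $u$ is a solution, of class $C^3$ up to the boundary, with $u=0$ and $Q>0$ on $\pa\Omega$. In this case we parametrize $\pa\Omega$ by the angle $\theta$ of its normal and define the \emph{flux measure}
\begin{equation}\label{flux}
\rd\mu_u=\Phi(\nabla u)\,\rd s=\Phi(-n)\frac{Q^2}{\kappa}\,\rd\theta .
\end{equation}
The stress tensor
$$T_{ij}=\pa_iu\,a_j(\nabla u)-\Big(\Phi(\nabla u)-\frac{u^{p+1}}{p+1}\Big)\delta_{ij}$$
satisfies $\sum_j\pa_jT_{ij}=0$. If $\pa\Omega\in C^{1,1}$, then $T\nu=\Phi(\nabla u)\nu$ on $\pa\Omega$. Therefore
\begin{equation}\label{pohozaev}
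\int_\Omega T:DY\,\rd x=\int_{\pa\Omega}\Phi(\nabla u)\,Y\cdot\nu\,\rd s
\end{equation}
for every smooth vector field $Y$ that vanishes near the set where the equation is not assumed.

\begin{lemma}\label{sep}
Let $u$ be a positive solution in $U$ and across its inner boundary, in one of the following two situations.
\begin{itemize}
\item[(i)] $U=D$ is a smooth Jordan domain, $u$ is a positive solution near $\ov D$, and $\nabla u\ne0$ on $\pa D$.
\item[(ii)] $U=\Omega\setminus\ov D$, where $(\Omega,u)$ is regular at the boundary, $D\Subset\Omega$ is a smooth Jordan domain, and $a(\nabla u)\cdot\nu_D<0$ on $\pa D$.
\end{itemize}
Then $\R^2\setminus(\CR\cap U)$ is connected. Consequently, $\CR\cap U$ has arbitrarily small neighbourhoods that are finite unions of smooth Jordan domains with disjoint closures, and $U\setminus\CR$ is connected.
\end{lemma}

\begin{proof}
Suppose that $O$ is a bounded component of the complement of the compact set $\CR\cap U$. The continuous $H^1$ field $a(\nabla u)$ vanishes on $\pa O$. If $O\subset U$, the divergence theorem gives $\int_Ou^p=0$. Otherwise we are in case (ii) and $\ov D\subset O$, so
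$$\int_{O\setminus D}u^p\,\rd x=\int_{\pa D}a(\nabla u)\cdot\nu_D\,\rd s<0 .$$
Both are impossible. The consequences are standard facts about plane compacta with connected complement.
\end{proof}

If $u$ solves \eqref{equ1} and $t$ is a regular value, then each component of $\{u>t\}$ is a smooth Jordan domain, by the minimum principle. Every compact subset of $\Omega$ lies in one such component when $t$ is small. Hence Lemmas \ref{reg}(c) and \ref{sep} show that $\Omega\setminus\CR$ is connected.

\subsection{Power concave solutions}

If $u$ is a solution, then off $\CR$ the function $v=u^{-1/\ga}$ satisfies
\begin{equation}\label{eq-v}
\tr\big(A(-\nabla v)D^2v\big)=\frac{b(\nabla v)}{v},\qquad b(y)=2(\ga+1)\Phi(-y)+\frac1\ga .
\end{equation}
The equation is invariant under $u\mapsto\eta^{-\ga}u((\cdot-z)/\eta)$, for $\eta>0$ and $z\in\R^2$. We call these functions the \emph{copies} of $u$.

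\begin{definition}
A \emph{model} is a pair $(K,V)$, where $K$ is a bounded convex domain, $V$ solves \eqref{equ1} in $K$, and $W=V^{-1/\ga}$ is convex. A model is \emph{regular} if it is regular at the boundary.
\end{definition}

We write $(K_j,V_j)\to(K,V)$ if $\ov K_j\to\ov K$ in the Hausdorff distance and $V_j\to V$ in $C^1_{loc}(K)$. By Schauder theory the convergence is then locally $C^2$ off the critical set of $V$.

We need two known results.
\begin{itemize}
\item \emph{Constant rank theorem} \cite{KL}. Let $W$ be a smooth convex solution of $\sum a^{ij}(\nabla W)W_{ij}=k(W,\nabla W)>0$ in a connected open set, with smooth elliptic coefficients. If $1/k$ is convex in its first argument, then $D^2W$ has constant rank.
\item \emph{Unique continuation} \cite{Al}. In a planar domain, a weak solution of a uniformly elliptic equation $\dv(\sigma\nabla w)+qw=0$ with bounded measurable coefficients vanishes identically if it vanishes on an open set.
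\end{itemize}

\begin{lemma}\label{strict}
Let $(K,V)$ be a model. Then $W$ has exactly one critical point, $D^2W>0$ elsewhere, and $\nabla W:K\to\R^2$ is a homeomorphism.
\end{lemma}

\begin{proof}
The critical set of $W$ is compact, convex and null, so it is a point or a segment. Its complement in $K$ is connected, and there $D^2W$ has constant rank by \eqref{eq-v}. Since $W\to\infty$ at $\pa K$, the map $\nabla W$ is onto. By Sard's theorem the rank is two.

Suppose that the critical set contains a segment. We choose coordinates so that it contains $\{|x_1|\le3\ell,\ x_2=0\}$. As $W\in C^1$, we have $W-\min W=o(|x_2|)$ uniformly for $|x_1|\le3\ell$. Convexity in $x_1$ then gives $w:=\pa_1V=o(|x_2|)$ uniformly for $|x_1|\le2\ell$. By the Caccioppoli inequality for \eqref{lin},
$$\int_{\{|x_1|<\ell,\ |x_2|<\e\}}|\nabla w|^2\,\rd x=o(\e),\qquad\text{so}\qquad \frac1\e\int_{\{|x_1|<\ell,\ |x_2|<\e\}}|\nabla w|\,\rd x\to0 .$$
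We test \eqref{lin} with a test function multiplied by $\min\{1,(x_2)_+/\e\}$ and let $\e\to0$. This shows that $w\mathbf 1_{\{x_2>0\}}$ also solves \eqref{lin} near the origin. By unique continuation it vanishes. Then $\pa_1W=0$ on an open set, which contradicts $D^2W>0$.

Thus $W$ is strictly convex, and the last assertion follows.
\end{proof}

The next lemma shows that convexity is stable, although the solutions need not be $C^2$ at their maximum. We use the convex envelope as in \cite{ALL}, with the weights of Kennington \cite{Ke}.

\begin{lemma}\label{stable}
Let $\Phi_j,\Phi$ satisfy \eqref{assume}, with $\Phi_j\to\Phi$ in $C^\infty(\Sp)$. Let $V_j$ solve \eqref{equ1} for $\Phi_j$ in $K_j$, and let $(K_j,V_j)\to(K,V)$, where $(K,V)$ is a model for $\Phi$. Assume that the boundaries $\pa K_j$, and the functions $V_j$ in collars of fixed width, are bounded in $C^3$, and that $\kappa_j,Q_j\ge c>0$. Then $(K_j,V_j)$ is a model for large $j$.
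\end{lemma}

\begin{proof}
Let the critical point of $W$ be $0$. The Hessian of $W_j$ is a positive multiple of
$$-D^2V_j+\Big(1+\frac1\ga\Big)\frac{\nabla V_j\otimes\nabla V_j}{V_j}.$$
Since $-D^2V_j(\tau,\tau)=\kappa_jQ_j$ on $\pa K_j$, it is positive definite in a collar of fixed width. By Lemma \ref{strict}, for each $\delta>0$ and all large $j$ we get $D^2W_j>0$ in $K_j\setminus B_\delta(0)$.

The map $\nabla W_j$ is proper and has degree one. Hence each $y$ with $|y|>\e_j:=\sup_{B_\delta(0)}|\nabla W_j|$ has exactly one preimage, and this preimage is the minimum point of $W_j(x)-y\cdot x$. So $W_j$ equals its convex envelope $W_j^*$ wherever $|\nabla W_j|>\e_j$. Taking $\delta$ small, we conclude that for every $\rho>0$ and all large $j$,
\begin{equation}\label{pocket}
W_j=W_j^*\quad\text{outside }B_\rho(0).
\end{equation}

We drop the index $j$ and claim that $V^*=(W^*)^{-\ga}$ is a weak subsolution. Let $y$ be a subgradient of $W^*$ at $x$. Then $x=\sum\lambda_ix_i$ is a convex combination of at most three points at which the supporting plane touches $W$. Thus $\nabla W(x_i)=y$ and $W^*(x)=\sum\lambda_iW(x_i)$. Put $t_i=W(x_i)/W^*(x)$. Since $\sum\lambda_it_i=1$,
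$$W^*(x+z)\le\sum\lambda_iW(x_i+t_iz)\quad\text{for small }z,$$
with equality at $z=0$. In particular $W^*$ is differentiable, hence $C^1$. If $y\ne0$, the Hessian $N$ of the right-hand side at $z=0$ is nonnegative, and \eqref{eq-v} gives
$$\tr\big(A(-y)N\big)=\sum\lambda_it_i^2\frac{b(y)}{W(x_i)}=\frac{b(y)}{W^*(x)} .$$
Hence $W^*$ is locally $C^{1,1}$ off its minimum set, and $-\dv a(\nabla V^*)\le(V^*)^p$ there.

To cross the minimum set, let $M=\max V^*$ and multiply a nonnegative test function by $\min\{1,(M-V^*)/\e\}$. By the coarea formula and the convexity of the level sets, the resulting error is at most
$$\frac C\e\int_{\{V^*>M-\e\}}|\nabla V^*|^2\,\rd x\le C\sup_{\{V^*>M-\e\}}|\nabla V^*|\to0 .$$
This proves the claim.

Now $\psi=V^*-V\ge0$ is supported in $\ov B_\rho(0)$. By strong monotonicity,
$$c\int|\nabla\psi|^2\le\int\big((V^*)^p-V^p\big)\psi\le C\int\psi^2\le C\rho^2\int|\nabla\psi|^2 ,$$
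with constants independent of $j$. Choosing $\rho$ small in \eqref{pocket}, we get $\psi=0$.
\end{proof}

\section{Rigidity of solutions with the same flux}

Fix a model $(K,V)$ with critical point $0$, and let $u$ be a positive solution in an open set. Put $v=u^{-1/\ga}$ and $y=\nabla v$. Define the continuous functions
\begin{equation}\label{fit}
\zeta=(\nabla W)^{-1}(y),\qquad \eta=\frac{v}{W(\zeta)},\qquad Z=x-\eta\zeta .
\end{equation}
At each point $x$, the copy $\eta^{-\ga}V((\cdot-Z)/\eta)$ is the only copy of $V$ that has the same value and gradient as $u$. For $x\notin\CR$, its Hessian at $x$ is a smooth function $B(u,\nabla u)$ of these data. We set
$$E=D^2u-B(u,\nabla u),\qquad F=F[u,V]=E_{11}-iE_{12}.$$
By \eqref{nondiv}, $\tr(A(\nabla u)E)=0$. So $F$ determines $E$, and $\det E<0$ wherever $F\ne0$.

Let $M=\mathrm{Id}-\eta D\zeta$. Differentiating \eqref{fit} off $\CR$, we find
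\begin{equation}\label{dz}
E=\frac{\ga v^{-\ga-1}}{\eta}D^2W(\zeta)M,\qquad \nabla\eta=\frac{M^{T}y}{W(\zeta)},\qquad DZ=\Big(\mathrm{Id}-\frac{\zeta\otimes y}{W(\zeta)}\Big)M .
\end{equation}
If $u$ solves \eqref{equ1} and $F\equiv0$, then $\eta$ and $Z$ are constant on the connected set $\Omega\setminus\CR$. Since $u$ vanishes on $\pa\Omega$, it is then a copy of $V$ and $\Omega=Z+\eta K$.

If the model is regular, $B(t,\xi)$ is $C^1$ on $\{t\ge0,\ \xi\neq0\}$. Indeed, the map
$$(\eta,\zeta)\mapsto\big(\eta^{-\ga}V(\zeta),\ \eta^{-\ga-1}\nabla V(\zeta)\big)$$
is a bijection from $(0,\infty)\times(\ov K\setminus\{0\})$ onto this set. Its Jacobian does not vanish for $\zeta\in\pa K$, because $\kappa_K,Q_K>0$.

\begin{lemma}\label{CRlem}
On compact sets where $\nabla u\neq0$,
\begin{equation}\label{beltrami}
|DF|^2\le C\big(\det DF+|F|^2\big).
\end{equation}
This holds up to $\pa\Omega$ if $(\Omega,u)$ and $(K,V)$ are regular at the boundary. On each component of the complement of $\CR$, either $F\equiv0$, or the zeros of $F$ are isolated and have positive index.
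\end{lemma}

\begin{proof}
Let $\tilde V$ be the copy fitted at $x$. Differentiating $D^2\tilde V=B(\tilde V,\nabla\tilde V)$, we get at $x$
$$\pa_kE_{ij}=u_{ijk}-\tilde V_{ijk}-\sum_l\pa_{\xi_l}B_{ij}\,E_{lk}.$$
Hence $\pa_kE_{ij}-\pa_jE_{ik}=O(|F|)$. Differentiating $\tr(AE)=0$ as well, we obtain
$$\pa_2E_{11}-\pa_1E_{12}=O(|F|),\qquad A_{11}\pa_1E_{11}+2A_{12}\pa_1E_{12}+A_{22}\pa_2E_{12}=O(|F|).$$
So the Jacobian matrix of $(E_{11},E_{12})$ differs by $O(|F|)$ from a symmetric matrix $N$ with $\tr(AN)=0$. Such a matrix satisfies $-\det N\ge c|N|^2$, and \eqref{beltrami} follows.

In complex form, \eqref{beltrami} gives $|F_{\bar z}|\le k|F_z|+C|F|$ with $k<1$. By the representation theorem of Bers and Nirenberg \cite{BN}, locally $F=e^{\omega}f\circ\chi$, where $\omega$ is continuous, $f$ is holomorphic and $\chi$ is an orientation preserving homeomorphism. This gives the last assertion.
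\end{proof}

The constant in \eqref{beltrami} blows up at $\CR$. Nevertheless, the critical set contributes to the winding number of $F$ with the same sign as the zeros do.

\begin{lemma}\label{index}
Let $U$ be as in Lemma \ref{sep}, and assume $F\not\equiv0$ in $U\setminus\CR$. Then $\CR\cap U$ is covered by finitely many smooth Jordan domains $\Delta_i\Subset U$ with disjoint closures, such that $F\ne0$ on $\pa\Delta_i$ and
$$\wind(F,\pa\Delta_i)\ge0 .$$
\end{lemma}

\begin{proof}
By Lemmas \ref{sep} and \ref{CRlem}, the zeros of $F$ are isolated in $U\setminus\CR$. On $\CR$ we have $y=\zeta=0$. Let $O\subset U$ be a neighbourhood of $\CR\cap U$ in which $|\zeta||y|<\frac12W(\zeta)$. Choose the $\Delta_i\Subset O$ by Lemma \ref{sep}, with boundaries that avoid the zeros of $F$.

Let $g=\bar Z$ be the complex conjugate of $Z$. It is continuous in $O$, and $g(x)=\bar x$ on $\CR$. Let $\mathcal N$ be the union of $\CR$ and the zero set of $F$. Both $\mathcal N$ and $g(\mathcal N)$ are null sets. By \eqref{dz}, $g$ is smooth with $\det Dg>0$ in $O\setminus\mathcal N$. Hence all fibres of $g$ are countable.

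We claim that $g$ is open. Given $x\in O$, choose an arbitrarily small disc $\Delta$ centred at $x$ with $g(x)\notin g(\pa\Delta)$. Let $P$ be the component of $\R^2\setminus g(\pa\Delta)$ containing $g(x)$. The open set $\Delta\cap g^{-1}(P)$ contains points with $\det Dg>0$. So $g(\Delta)\cap P$ contains a value outside $g(\mathcal N)$. All preimages of this value count positively, so the degree of $g|_\Delta$ is positive on $P$. Hence $P\subset g(\Delta)$, which proves the claim.

By Sto\"ilow's theorem \cite{St}, a continuous open map of a planar domain with totally disconnected fibres has the form $f\circ\chi$, with $f$ holomorphic and $\chi$ a homeomorphism. We apply this near $\ov\Delta_i$. Near $\pa\Delta_i$ the map $g$ is an orientation preserving local diffeomorphism. Thus $f'\ne0$ on $\chi(\pa\Delta_i)$, and $\chi$ is an orientation preserving diffeomorphism near $\pa\Delta_i$. We compute the rotation index of the immersed curve $g(\pa\Delta_i)$ in two ways:
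$$1+\wind(\pa_1g,\pa\Delta_i)=1+\wind\big(f',\chi(\pa\Delta_i)\big)\ge1 .$$
By \eqref{dz}, $DZ$ is obtained from $E$ by multiplying on the left by a positive definite matrix and by a matrix within distance $\frac12$ of the identity. Both factors can be deformed to the identity through invertible matrices. Hence $\pa_1Z$ has the same winding number as $E_{11}+iE_{12}$. Taking conjugates, we get $\wind(F,\pa\Delta_i)=\wind(\pa_1g,\pa\Delta_i)\ge0$.
\end{proof}

Next we show that the boundary flux forces the opposite sign.

\begin{lemma}\label{collar}
Let $u$ and $U=\Omega\setminus\ov D$ be as in Lemma \ref{sep}(ii), and let $(K,V)$ be a regular model. Assume that
$$\mu_V=\varpi\mu_u,\qquad \varpi=\sigma(1+\ell\cdot n),\qquad \sigma>0,\quad|\ell|<1 .$$
If $F\ne0$ on $\pa D$, then $\wind(F,\pa D)\le-1$.
\end{lemma}

\begin{proof}
Take the $\Delta_i$ from Lemma \ref{index} and put $R=\ov U\setminus\bigcup\Delta_i$. On $R$ let $n=-\nabla u/|\nabla u|$, let $\tau$ be its rotation by $\pi/2$, and set
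$$G_0=E(\tau,\tau)+iE(\tau,n).$$
At each point, $F\mapsto G_0$ is an invertible real linear map. When $A=\mathrm{Id}$, it is multiplication by $-n^2$. By deforming $A$ to $\mathrm{Id}$, we see that it always preserves orientation, and that
\begin{equation}\label{frame}
\wind(G_0,\Gamma)=\wind(F,\Gamma)+2\wind(\nabla u,\Gamma)
\end{equation}
on every curve $\Gamma\subset R$ where $F\neq0$.

{\bf Step 1.} We compute the boundary values.

On $\pa\Omega$ we have $D^2u(\tau,\tau)=-\kappa Q$ and $D^2u(\tau,n)=-\kappa Q'$. The same formulas hold for the fitted copy. Its scale is determined by $Q_K=\eta^{\ga+1}Q$, where $Q_K$ is taken at the point of $\pa K$ with the same normal. By \eqref{flux}, the boundary of the copy has curvature
$$\frac{\kappa_K}{\eta}=\kappa(1+X),\qquad X:=\frac{\eta^{2\ga+1}}{\varpi}-1 .$$
Put $\lambda=\varpi'/\varpi$. Since $\eta^{-\ga-1}Q_K'=Q'+(\ga+1)Q\eta'/\eta$, we obtain
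$$E(\tau,\tau)=\kappa QX,\qquad E(\tau,n)=\kappa Q'X+\frac{\ga+1}{2\ga+1}\kappa Q\big(X'+\lambda+\lambda X\big).$$
Thus $G_0$ is the image of $X+i(X'+\lambda)$ under a $C^1$ triangular matrix with positive diagonal. We extend this matrix to $R$, keeping its form and making it the identity away from $\pa\Omega$, and apply its inverse to $G_0$. This gives $G\in C^1(R)$ with
$$G=X+i(X'+\lambda)\ \text{ on }\pa\Omega,\qquad G=G_0\ \text{ on }\pa R\setminus\pa\Omega .$$
Moreover $G=\Lambda F$ for a $C^1$ matrix field $\Lambda$ with $\det\Lambda>0$. So \eqref{beltrami} implies
\begin{equation}\label{jac}
\det DG\ge-C|G|^2\quad\text{in }R .
\end{equation}

{\bf Step 2.} We show that $\wind(G-\xi,\pa\Omega)\le1$ for a.e.\ $\xi=\xi_1+i\xi_2$.

Let $\xi\notin G(\pa\Omega)$, with $\xi_1$ a regular value of $X$. Counting the crossings of the vertical line through $\xi$, we have
$$2\wind(G-\xi,\pa\Omega)=-\sum_{X(\theta)=\xi_1}\operatorname{sgn}(X')\operatorname{sgn}(X'+\lambda-\xi_2).$$
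The function $\lambda-\xi_2$ has the sign of $\ell\cdot\tau-\xi_2(1+\ell\cdot n)$. So $\{\lambda>\xi_2\}$ is an arc, possibly empty or the whole circle. On this arc each crossing with $X'>0$ contributes $-1$. The signs of $X'$ alternate, so the arc contributes at most $1$. On the complementary arc each crossing with $X'<0$ contributes $-1$, so that arc also contributes at most $1$.

{\bf Step 3.} We conclude by a degree count.

By \eqref{jac} and the area formula, the image under $G$ of $\{|G|<\e,\ \det DG<0\}$ has measure at most
$$C\e^2\,\big|\{0<|G|<\e\}\big|=o(\e^2).$$
Hence there are arbitrarily small regular values $\xi\notin G(\pa R)$ for which Step 2 holds and all preimages have positive Jacobian. For such a $\xi$ the degree of $G$ on $R$ is nonnegative, so
$$1\ge\wind(G_0,\pa D)+\sum_i\wind(G_0,\pa\Delta_i).$$
Since $\nabla u\ne0$ in $R$, its winding numbers on these inner curves add up to $\wind(\nabla u,\pa\Omega)=1$. By \eqref{frame} and Lemma \ref{index}, we get $1\ge\wind(F,\pa D)+2$.
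\end{proof}

\begin{proposition}\label{rigid}
Let $u$ solve \eqref{equ1} in a bounded convex domain $\Omega$, let $\Sigma\subset\Omega$ be compact, and let $(K,V)$ be a model. Suppose that there are
\begin{itemize}
\item[(1)] convex domains $\Omega_j\to\Omega$ and positive solutions $u_j$ in $\Omega_j\setminus\Sigma$, with $(\Omega_j,u_j)$ regular at the boundary and $u_j\to u$ in $C^1_{loc}(\Omega\setminus\Sigma)$;
\item[(2)] regular models $(K_j,V_j)\to(K,V)$ with $\mu_{V_j}=\sigma_j(1+\ell_j\cdot n)\mu_{u_j}$, where $\sigma_j>0$ and $|\ell_j|<1$.
\end{itemize}
Then $u$ is a copy of $V$. In particular, a solution that is regular at the boundary and has the same flux measure as a regular model is a copy of that model.
\end{proposition}

\begin{proof}
Assume by contradiction that $F=F[u,V]\not\equiv0$. Then $F$ has at most countably many zeros. Choose a small regular value $t$ that $u$ does not take at any of them, such that a component $D$ of $\{u>t\}$ contains $\Sigma$. By Lemmas \ref{CRlem} and \ref{index},
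$$\wind(F,\pa D)\ge0 .$$
Near $\pa D$ we have $u_j\to u$ in $C^2$. By strict convexity, $(\nabla W_j)^{-1}\to(\nabla W)^{-1}$ locally uniformly, and $D^2V_j\to D^2V$ locally uniformly off the critical point. Hence $F[u_j,V_j]\to F$ uniformly on $\pa D$. Also $a(\nabla u_j)\cdot\nu_D<0$ on $\pa D$ for large $j$. Lemma \ref{collar} now gives $\wind(F,\pa D)\le-1$, a contradiction.

The last assertion follows by taking constant sequences.
\end{proof}

\section{Ground states with prescribed flux}

Variational solutions of Minkowski problems of this type go back to Jerison \cite{Je}; see also \cite{CF,BCDT}. We call $(K,V)$ a \emph{minimizing pair} for $\mu$ if $K$ minimizes $\FR_\mu$ and $V$ is a ground state of $K$. Equivalently, $K$ and $\vp=V/\|V\|_{L^{p+1}}$ minimize
\begin{equation}\label{joint}
\FR_\mu(K,\vp)=\frac{p-1}{2(p+1)}I(\vp)^{\frac{p+1}{p-1}}+\int_{\Sp}h_K\,\rd\mu
\end{equation}
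among all pairs with $\vp\in H^1_0(K)$ and $\int\vp_+^{p+1}=1$.

\begin{lemma}\label{compact}
Every admissible $\mu$ has a minimizing pair. Suppose that $\Phi_j\to\Phi$ in $C^\infty(\Sp)$ and $\mu_j\rightharpoonup\mu$, where all integrands satisfy \eqref{assume} and all measures are admissible. Then the minimum values converge. Moreover, after translations and along a subsequence, minimizing pairs for $(\Phi_j,\mu_j)$ converge to a minimizing pair for $(\Phi,\mu)$.
\end{lemma}

\begin{proof}
The functional is translation invariant. Admissibility gives $\int(e\cdot n)_+\rd\mu\ge c$ for all unit vectors $e$, and hence $\int h_K\,\rd\mu\ge c\diam K$. The same bound holds uniformly for $\mu_j$.

So along a sequence on which \eqref{joint} is bounded, after translations and extraction, $\ov K_j$ converges to a compact convex set, and $\vp_j\to\vp$ weakly in $H^1$ and strongly in $L^{p+1}$. As $\vp\neq0$ vanishes outside the limit set, this set has nonempty interior $K$, and $\vp\in H^1_0(K)$. The functional is lower semicontinuous along the sequence, and its value on a fixed pair depends continuously on $(\Phi,\mu)$. This proves the assertions on minimality. The local $C^1$ convergence follows from Lemma \ref{reg}(a).
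\end{proof}

We call an admissible measure \emph{regular} if $\rd\mu=m(\theta)\,\rd\theta$ with $m\in C^2$ and $m>0$.

\begin{lemma}\label{EL}
If $\mu$ is regular, then every minimizing pair $(K,V)$ is regular at the boundary, and $\mu_V=\mu$. For fixed $\mu$, along a convergent sequence as in Lemma \ref{compact}, the uniform boundary estimates required in Lemma \ref{stable} hold.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth vector field and $\Psi_t=\mathrm{id}+tY$. We use as a competitor the convex hull of $\Psi_t(K)$, together with the normalization of $\vp\circ\Psi_t^{-1}$. The support function of the hull is $\max_{x\in\ov K}\Psi_t(x)\cdot n$. For all but countably many $\theta$ there is a unique support point $x_K(\theta)$ of $K$, and then this maximum has derivative $Y(x_K(\theta))\cdot n$ at $t=0$. The first term of \eqref{joint} has derivative $-\int_KT:DY$, where $T$ is the stress tensor of $V$. Hence
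\begin{equation}\label{euler}
\int_KT:DY\,\rd x=\int_0^{2\pi}Y(x_K(\theta))\cdot n\ m(\theta)\,\rd\theta .
\end{equation}

Fix $x_*\in K$ and $x_0\in\pa K$. Take $Y=\chi(x)(x-x_*)$, where $\chi\geq0$ equals $1$ on $B_r(x_0)$, is supported in $B_{2r}(x_0)$, and satisfies $|\nabla\chi|\le C/r$. Since $T$ is bounded, the left-hand side of \eqref{euler} is $O(r)$. Since $(x_K(\theta)-x_*)\cdot n\ge c$, the set of outer normals at points of $\pa K\cap B_r(x_0)$ has measure $O(r)$. Thus $\pa K\in C^{1,1}$.

Comparing \eqref{euler} with \eqref{pohozaev}, we obtain
$$\kappa=\frac{\Phi(\nabla V)}{m(\theta)}\quad\text{a.e.\ on }\pa K .$$
By Lemma \ref{reg}(b), the right-hand side is positive and of class $C^\alpha$. So $\pa K\in C^{2,\alpha}$, and $V$ is $C^{2,\alpha}$ near $\pa K$. Then $\kappa\in C^{1,\alpha}$, so $\pa K$ and $V$ are $C^{3,\alpha}$ there. The displayed identity says that $\mu_V=\mu$.

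Along a convergent sequence, the domains contain a fixed disc on which the solutions are bounded below, and the Lipschitz bounds are uniform. Hence all the above constants, including the one in Hopf's lemma, are uniform.
\end{proof}

\begin{proposition}\label{convex}
If $\mu$ is regular, then every minimizing pair for $\mu$ is a regular model.
\end{proposition}

\begin{proof}
The integrands $\Phi_t(\xi)=\frac{1-t}2|\xi|^2+t\Phi(\xi)$, $0\le t\le1$, satisfy \eqref{assume}. Let $J$ be the set of $t$ for which some minimizing pair for $(\Phi_t,\mu)$ is a model.

By Lemma \ref{EL}, all minimizing pairs are regular at the boundary and have flux measure $\mu$. So if $t\in J$, Proposition \ref{rigid} shows that \emph{every} minimizing pair for $(\Phi_t,\mu)$ is a copy of a model, and hence a model.

Lin's theorem \cite[Theorem 2]{Lin} (see also \cite[Theorem 3.8]{BCDT}) states that $V^{-1/\ga}$ is convex for the Euclidean ground state $V$ of a bounded convex planar domain. Thus $0\in J$. By Lemma \ref{compact}, $J$ is closed.

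Let $t\in J$ and $t_j\to t$. Along a subsequence, minimizing pairs for $(\Phi_{t_j},\mu)$ converge to a minimizing pair for $(\Phi_t,\mu)$, and we have just seen that the limit is a model. By Lemmas \ref{EL} and \ref{stable}, $t_j\in J$ for large $j$ in the subsequence. So $J$ is open, and $J=[0,1]$.
\end{proof}

\section{On general convex domains}

In this section $\Omega$ is an arbitrary bounded convex domain.

\begin{proposition}\label{prop-all}
If $u$ solves \eqref{equ1}, then $(\Omega,u)$ is a model, and it is a minimizing pair for some admissible measure.
\end{proposition}

\begin{proof}
{\bf Step 1.} We approximate $u$ near the boundary.

Choose smooth convex domains $\Omega_j\Supset\Omega$ with positive curvature and $\Omega_j\to\Omega$. Let $\Sigma\subset\Omega$ be a smooth compact convex set with $|\Omega\setminus\Sigma|$ small, and put $O_j=\Omega_j\setminus\Sigma$. Let $L=1+\max u$, and let $P$ be a primitive of $\min\{t_+,L\}^p$.

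As $|O_j|$ is small, the functional $\int_{O_j}\big(\Phi(\nabla\psi)-P(\psi)\big)$ is uniformly convex on $u+H^1_0(O_j)$. Let $u_j$ be its minimizer. Then $0<u_j\le\max u+CL^p|O_j|\le L$, so $u_j$ solves the equation in $O_j$.

The function $u$ is a competitor for $u_j$, and it is the unique minimizer of the corresponding problem in $\Omega\setminus\Sigma$. Therefore $u_j\to u$ in $H^1(\R^2\setminus\Sigma)$ and in $C^1_{loc}(\Omega\setminus\Sigma)$. By Lemma \ref{reg} and its proof, $(\Omega_j,u_j)$ is regular at the boundary, and $|\nabla u_j|\le C$ near $\pa\Omega_j$. The measures $\mu_j=\mu_{u_j}$ have positive $C^2$ densities and bounded mass. We may assume $\mu_j\rightharpoonup\mu$.

{\bf Step 2.} We show that $\mu$ is admissible.

Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\Sigma$, and let $e$ be a unit vector. We apply \eqref{pohozaev} to $u_j$ with $Y=(1-\chi)e$. In the limit,
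$$\int e\cdot n\,\rd\mu=-\int_\Omega T:D(\chi e)\,\rd x=0 .$$

Next, take $x_0\in\pa\Omega$ at which the outer normal is unique and differs from $\pm e$. Let $\psi\ge0$ be smooth, positive at $x_0$, and supported in a small disc around $x_0$. For large $j$, the normals of $\pa\Omega_j$ in this disc stay away from $\pm e$. Moreover,
$$\int_{\pa\Omega_j}\psi\,|a(\nabla u_j)\cdot\nu|\,\rd s\to\int_{\R^2}\big(u^p\psi-a(\nabla u)\cdot\nabla\psi\big)\rd x .$$
As a functional of $\psi$, the limit is a nonnegative measure. If it vanished near $x_0$, the zero extension of $u$ would be a solution there, contrary to the strong maximum principle. So the limit is positive. By the Cauchy-Schwarz inequality, $\int_{\pa\Omega_j}\psi\,Q_j^2\,\rd s\ge c$. Hence $\mu$ is not concentrated on $\{\pm e\}$.

{\bf Step 3.} We apply the rigidity result.

By Step 2,
$$\ell_j=-\Big(\int n\otimes n\,\rd\mu_j\Big)^{-1}\int n\,\rd\mu_j\to0 .$$
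For large $j$ the measures $(1+\ell_j\cdot n)\mu_j$ are regular, and they converge to $\mu$. Their minimizing pairs $(K_j,V_j)$ are regular models with these flux measures, by Lemma \ref{EL} and Proposition \ref{convex}. By Lemma \ref{compact}, a subsequence converges to a minimizing pair $(K,V)$ for $\mu$. This pair is a model, since convexity passes to the limit.

Proposition \ref{rigid} shows that $u$ is a copy of $V$, say with $\Omega=z+\eta K$. By scaling, $(\Omega,u)$ is a minimizing pair for $\eta^{-2\ga-1}\mu$.
\end{proof}

To prove uniqueness, we approximate a prescribed minimizing pair by regular ones. The penalization below is in the spirit of the selection principle of \cite{CL}.

\begin{proposition}\label{prop-unique}
For every admissible $\mu$, the minimizing pair is unique up to translation.
\end{proposition}

\begin{proof}
Convolving $\mu$ with positive smooth approximate identities on $\Sp$, we get regular measures $\mu_j\rightharpoonup\mu$. Fix a subsequence along which minimizing pairs $(K_j,V_j)$ for $\mu_j$ converge to a minimizing pair $(K,V)$ for $\mu$. The $(K_j,V_j)$ are regular models, and $(K,V)$ is a model. We show that any minimizing pair $(\Omega,u)$ for $\mu$ is a translate of $(K,V)$.

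Let $\vp_0=u/\|u\|_{L^{p+1}}$ and fix a closed disc $\Sigma\subset\Omega$. In the class of \eqref{joint}, consider the functional
\begin{equation}\label{penal}
\FR_{\mu_j}(K',\vp)+\int_\Sigma(\vp-\vp_0)^2\,\rd x .
\end{equation}
Its value at $(\Omega,\vp_0)$ is $\min\FR_{\mu_j}+o(1)$, by Lemma \ref{compact}. So any pair that does at least as well has penalty $o(1)$, and its domain meets $\Sigma$. The argument of Lemma \ref{compact} therefore applies without translations. It gives minimizers $(\Omega_j,\vp_j)$ of \eqref{penal}, with $\vp_j\ge0$. A subsequence converges to a minimizer $(\Omega_\infty,\vp_\infty)$ of $\FR_\mu$, with $\vp_\infty=\vp_0$ on $\Sigma$ and $I_j:=I(\vp_j)\to S(\Omega_\infty)$.

The Euler-Lagrange equation of $\vp_j$ is
$$-\dv a(\nabla\vp_j)=\Lambda_j\vp_j^p-2I_j^{-\ga}(\vp_j-\vp_0)\mathbf 1_\Sigma .$$
Testing with $\vp_j$ gives $\Lambda_j-I_j\to0$. The right-hand side is bounded in $L^2$, so the $\vp_j$ are uniformly bounded, and the estimates of Lemma \ref{reg}(a) hold uniformly. In particular $\Sigma\subset\Omega_\infty$, and $\Sigma\subset\Omega_j$ for large $j$. The functions $u_j=\Lambda_j^{1/(p-1)}\vp_j$ are positive solutions in $\Omega_j\setminus\Sigma$. They converge in $C^1_{loc}$ to the ground state $u_\infty=S(\Omega_\infty)^{1/(p-1)}\vp_\infty$ of $\Omega_\infty$.

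Now let $Y$ vanish near $\Sigma$. The deformation $\Psi_t=\mathrm{id}+tY$ does not change the penalty. So the computation leading to \eqref{euler}, with the multiplier $\Lambda_j$, gives for the stress tensor $T_j$ of $u_j$
$$\int_{\Omega_j}T_j:DY\,\rd x=\Big(\frac{\Lambda_j}{I_j}\Big)^{\ga}\int_{\Sp}Y(x_{\Omega_j}(\theta))\cdot n\,\rd\mu_j .$$
The rest of the proof of Lemma \ref{EL} takes place near the boundary. It shows that $(\Omega_j,u_j)$ is regular at the boundary and that $\mu_{u_j}=(\Lambda_j/I_j)^\ga\mu_{V_j}$. By Proposition \ref{rigid}, $u_\infty$ is a copy of $V$.

Since $\vp_\infty=\vp_0$ on $\Sigma$, their equations give $S(\Omega_\infty)=S(\Omega)$. Thus $u=u_\infty$ on $\Sigma$, and $F[u,V]$ vanishes on an open subset of the connected set $\Omega\setminus\CR$. By Lemma \ref{CRlem} it vanishes identically. So $u$ is a copy of $V$ and $\Omega=z+\eta K$.

Finally, the function
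$$\eta\mapsto\FR_\mu(\eta K)=\eta^{-2\ga}\ER(K)+\eta\int h_K\,\rd\mu$$
is strictly convex. Hence $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
A ground state exists by the compact Sobolev embedding. So Theorem \ref{thm2} follows from Lemma \ref{compact} and Propositions \ref{prop-all} and \ref{prop-unique}.

Let $u_1,u_2$ solve \eqref{equ1}. By Proposition \ref{prop-all}, both are ground states, and $\Omega$ minimizes $\FR_\mu$ for some admissible $\mu$. Hence $(\Omega,u_1)$ and $(\Omega,u_2)$ are minimizing pairs for the same measure. By Proposition \ref{prop-unique}, they differ by a translation. This translation preserves the bounded set $\Omega$, so $u_1=u_2$. The solution is a model, and the remaining assertions of Theorem \ref{thm1} follow from Lemma \ref{strict}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The quantity $S^{-(p+1)/4}$ is a constant multiple of $\ER^{-1/(2\ga)}$ and is homogeneous of degree one. So it suffices to prove the following. If $\ER(K_0)=\ER(K_1)=1$, $0<t<1$ and $K_t=(1-t)K_0+tK_1$, then $\ER(K_t)\le1$, with equality only if $K_0$ and $K_1$ are translates.

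By Theorem \ref{thm2}, $K_t$ minimizes some $\FR_\mu$. Hence
$$\FR_\mu(K_t)\le(1-t)\FR_\mu(K_0)+t\FR_\mu(K_1).$$
The terms with support functions cancel, and we get $\ER(K_t)\le1$. In the case of equality, both $K_0$ and $K_1$ minimize $\FR_\mu$, so they are translates.
\end{proof}

\end{document}
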